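\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sol}{\mathrm{sol}}

\title{Anti-Concentration of Random Matrix Products\\ Beyond Subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove exponential anti-concentration of random walks on semisimple groups, both on nowhere dense o-minimal sets and on polynomial preimages of intervals. This answers two questions of Becker and Breuillard.
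\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random elements of a group $G\leqslant\GL_d(\R)$, and write $W_n=X_1\cdots X_n$. When $G$ is semisimple, put
\[
\beta(X)=1-\sup\{\PP(X\in gL)\mid g\in G,\ L\text{ a proper algebraic subgroup of }G\}.
\]
For $G=\GL_d(\R)$, define $\beta_{\sol}(X)$ in the same way, with $L$ running over the closed virtually solvable subgroups. Becker and Breuillard proved the following non-abelian Littlewood--Offord inequalities.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{BB}}]\label{thm:BB}
For every $d$ there is $a=a(d)\in(0,1]$ with the following properties.
\begin{enumerate}
\item If $G\leqslant\GL_d(\R)$ is semisimple and $V$ is a proper subvariety of $G$, then
\[
\PP(W_n\in V)\leqslant C_V\,e^{-a\sum_i\beta(X_i)}.
\]
One can take $C_V=1$ when $V$ is a coset of an algebraic subgroup.
\item If $G=\GL_d(\R)$, then $\PP(W_n=g)\leqslant e^{-a\sum_i\beta_{\sol}(X_i)}$ for every $g\in G$.
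\end{enumerate}
\end{thm}

Earlier exponential bounds for subvarieties, with rates depending on the walk, can be found in \cite{Ao} and \cite[Theorem 7.2]{Br}. In \cite[\S1.5.6]{BB} two problems are raised. The first is to extend Theorem \ref{thm:BB} to sets definable in an o-minimal structure. The known bounds for such sets, due to Fox, Kwan and Spink \cite{FKS} in $\R^d$ and to Spink \cite{Sp} in definable groups, decay like a power of $n$. The second problem is to replace the subvariety $\{f=0\}$ by the preimage under $f$ of an interval, or of a disc in the complex case, under a discreteness assumption. Here there are classical estimates for matrix coefficients of proximal representations \cite{Gu}. For identically distributed integer matrices, He and de Saxc\'e \cite{HS1,HS2} removed proximality by using expansion modulo primes.

We will solve the first problem for both inequalities, with a rate that depends neither on the set nor on the o-minimal structure. For the second problem we will give an example showing that discreteness does not imply any exponential bound. We will prove that the bound does hold under an exponential moment assumption, even for exponentially long intervals. It needs no discreteness, proximality or arithmeticity.

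Throughout, $\K$ is $\R$ or $\C$. A \emph{semisimple group over $\K$} is the group of $\K$-points of a nontrivial, Zariski connected, semisimple algebraic subgroup of $\GL_d$. Such a group lies in $\SL_d(\K)$. Its representations are algebraic and defined over $\K$, and each is given a Euclidean or Hermitian norm. We use the following terminology.

\begin{enumerate}
\item \emph{Definable} means definable, with parameters, in a fixed o-minimal expansion of the real field. A \emph{definable family} is the family of fibres of a definable set over a definable parameter set.
\item $\mathcal P_D$ is the space of functions on $G$ given by polynomials over $\K$ of degree at most $D$ in the matrix entries. We fix a Euclidean or Hermitian norm on it, and denote by $\|f\|_0$ the distance from $f$ to the constants.
\item For a probability measure $\mu$ on $G$, let $\Gamma_\mu=\langle g^{-1}h\mid g,h\in\supp\,\mu\rangle$. We call $\mu$ \emph{non-degenerate} if $\Gamma_\mu$ is Zariski dense and has unbounded image in every nontrivial irreducible representation of $G$.
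\item An \emph{admissible family} is a weakly compact set $\mathcal K$ of non-degenerate probability measures such that $\sup_{\mu\in\mathcal K}\int\|g\|^{\alpha}\,d\mu(g)<\infty$ for some $\alpha>0$.
\end{enumerate}

If $\K=\R$ and $G$ has no compact factors, then Zariski density of $\Gamma_\mu$ already implies non-degeneracy, because a bounded group preserves an inner product.

\begin{thm}[Main Theorem]\label{thm:main}
Let $X_1,\dots,X_n$ be independent random elements of $G$, and put $c_d=4^{-d^2}a(d)$.
\begin{enumerate}
\item Let $G\leqslant\GL_d(\R)$ be semisimple, and let $\mathcal Z$ be a definable family of subsets of $G$ with empty interior. There is $C$, depending only on $\mathcal Z$, such that for all $Z\in\mathcal Z$
\[
\PP(W_n\in Z)\leqslant C\,e^{-c_d\sum_i\beta(X_i)}.
\]
\item Let $G=\GL_d(\R)$, and let $\mathcal Z$ be a definable family of subsets of $G$, none of which contains an arc $\{g\exp(t\xi)\mid 0\leqslant t\leqslant1\}$ with $\xi\neq0$. There is $C$, depending only on $\mathcal Z$, such that for all $Z\in\mathcal Z$
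\[
\PP(W_n\in Z)\leqslant C\,e^{-c_d\sum_i\beta_{\sol}(X_i)}.
\]
\item Let $G$ be semisimple over $\K$, and suppose the laws of the $X_i$ belong to an admissible family $\mathcal K$. For every $D$ there are $\lambda,c,C>0$, depending only on $\mathcal K$ and the normed space $\mathcal P_D$, such that for all non-constant $f\in\mathcal P_D$ and all $z\in\K$
\[
\PP\bigl(|f(W_n)-z|\leqslant e^{\lambda n}\|f\|_0\bigr)\leqslant C\,e^{-cn}.
\]
\end{enumerate}
\end{thm}

Part (1) applies, for instance, to the level sets of a non-constant real analytic function on a compact connected semisimple Lie group, which are definable in $\R_{\mathrm{an}}$. It also applies to the spheres
\[
\Bigl\{g\in\SL_d(\R)\Bigm|\sum_i(\log\sigma_i(g))^2=r^2\Bigr\},
\]
where the $\sigma_i$ are the singular values, since these are definable in $\R_{\exp}$. In this case both constants depend only on $d$.

Part (3) contains the discrete case of the second problem. Let $G$ be almost simple, and let $S$ be a finite set such that $S^{-1}S$ generates a discrete Zariski dense subgroup. This subgroup is unbounded, and every nontrivial representation of $G$ is a proper map. Hence, for fixed $\varepsilon,\alpha,M>0$, the probability measures satisfying $\mu(\{s\})\geqslant\varepsilon$ for all $s\in S$ and $\int\|g\|^\alpha d\mu\leqslant M$ form an admissible family. Unlike the rates in (1) and (2), the rate in (3) depends on the laws of the steps through more than $\beta$. Section \ref{sec:example} shows that this cannot be avoided.

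All three parts are proved by induction on dimension, using the Cauchy--Schwarz decoupling familiar from \cite{CTV}. An induction of this kind is used for subvarieties in \cite{BB}, and intersections of a definable set with its translates are analysed in \cite{FKS,Sp}. For (1) and (2), the additional ingredient is a dimension count, which allows the exceptional translates to be handled by the induction hypothesis itself. For (3), the induction starts from a theorem of Gorodetski, Kleptsyn and Monakov \cite{GKM} on the measure of small balls.

\section{Main Theorem}

We will use decoupling in the following form. Let $U,V$ be independent random elements of $G$, let $U'$ be a copy of $U$ independent of both, and let $A\subseteq G$ be Borel. Conditioning on $V$ and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
\PP(UV\in A)^2\leqslant\PP(UV\in A\text{ and }U'V\in A).
\end{equation}

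We begin with parts (1) and (2), so for now $G$ is either semisimple over $\R$ or equal to $\GL_d(\R)$. Its Lie algebra is denoted by $\mathfrak g$. We need the following standard facts about definable sets \cite{vdD,vdDM}, with the convention $\dim\varnothing=-\infty$.

\begin{itemize}
\item Definable sets are Borel. Their connected components are definable, and the number of components is bounded in a definable family.
\item In a definable family, the dimension is a definable function of the parameter. If all fibres of a definable map $A\to B$ have dimension at most $r$, then $\dim A\leqslant\dim B+r$. Equality holds if they all have dimension exactly $r$.
\item If $\dim Z\leqslant k$, then the set $R$ of points of $Z$ near which $Z$ is a $k$-dimensional $C^2$ submanifold is definable, uniformly in families, and $\dim(Z\setminus R)<k$.
\item A definable subset of a definable $k$-dimensional submanifold has dimension $k$ if and only if it has nonempty interior in that submanifold.
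\end{itemize}

A \emph{coset piece} is a nonempty, connected, definable $C^2$ submanifold $Y\subseteq G$ such that the subspace $y^{-1}T_yY\subseteq\mathfrak g$ does not depend on $y\in Y$. Left and right translates of coset pieces are coset pieces.

\begin{lem}\label{lem:piece}
If $G$ is semisimple, then every coset piece $Y$ with $\dim Y<\dim G$ is contained in a coset of a proper algebraic subgroup.
\end{lem}

\begin{proof}
Let $\mathfrak h=y^{-1}T_yY$. The left invariant vector fields given by elements of $\mathfrak h$ are tangent to $Y$, and hence so are their brackets. Thus $\mathfrak h$ is a proper subalgebra of $\mathfrak g$. Let $H$ be the corresponding connected Lie subgroup. Since $Y$ is a connected integral manifold of the left invariant distribution defined by $\mathfrak h$, it lies in a single leaf $yH$.

If $\mathfrak h$ is not an ideal, then its normaliser in $G$ is a proper algebraic subgroup containing $H$. If $\mathfrak h$ is an ideal, write $\mathfrak g=\mathfrak h\oplus\mathfrak h'$ with $\mathfrak h'$ a nonzero ideal. Then the centraliser of $\mathfrak h'$ is a proper algebraic subgroup containing $H$.
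\end{proof}

For a definable set $Z\subseteq G$ of dimension at most $k$, put
\[
\Sym_k(Z)=\{g\in G\mid\dim(Z\cap g^{-1}Z)=k\}.
\]
This set is definable, uniformly in families. For an irreducible variety over an algebraically closed field the analogous set is a subgroup. Here it need not be one, and the next two lemmas serve as a substitute.

\begin{lem}\label{lem:decomp}
Every definable set $Z\subseteq G$ of dimension at most $k$ has a partition $Z=Z_0\cup Z_1\cup Z_2$, definable uniformly in families, such that
\begin{enumerate}
\item $\dim Z_0<k$;
\item the connected components of $Z_1$ are coset pieces;
\item $\dim\Sym_k(Z_2)<k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the set of points near which $Z$ is a $k$-dimensional $C^2$ submanifold, and let $Z_0=Z\setminus R$. Consider the definable map
\[
\tau:R\to\mathrm{Gr}_k(\mathfrak g),\qquad\tau(z)=z^{-1}T_zR.
\]
Let $Z_1$ be the open subset of $R$ on which $\tau$ is locally constant, and let $Z_2=R\setminus Z_1$. These sets are defined by first order formulae, so they are definable uniformly in families. Properties (1) and (2) are immediate.

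Every fibre of $\tau|_{Z_2}$ has dimension at most $k-1$. Otherwise it would contain a nonempty open subset of $R$, and that subset would lie in $Z_1$. Put $S=\Sym_k(Z_2)$, which we may assume is nonempty, and
\[
A=\{(g,z)\in S\times Z_2\mid gz\in Z_2,\ \tau(gz)=\tau(z)\}.
\]
The map $g\mapsto gz$ embeds the fibre of $A$ over $z$ in a fibre of $\tau|_{Z_2}$. Hence $\dim A\leqslant 2k-1$.

Now fix $g\in S$. The set $Z_2\cap g^{-1}Z_2$ contains a nonempty open subset $O$ of $R$. Since $gO$ is a $k$-dimensional submanifold contained in $R$, we have $T_{gz}R=gT_zR$ for every $z\in O$. That is, $\tau(gz)=\tau(z)$ on $O$. So the fibre of $A$ over $g$ has dimension $k$, and $\dim A=\dim S+k$. Comparing the two counts gives $\dim S\leqslant k-1$.
\end{proof}

\begin{lem}\label{lem:inherit}
Let $Z$ be definable of dimension at most $k$. If $\Sym_k(Z)$ contains a coset piece of dimension $j$, then so does $Z$.
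\end{lem}

\begin{proof}
Let $Y\subseteq\Sym_k(Z)$ be such a piece. The set $\{(y,z)\in Y\times Z\mid yz\in Z\}$ has $k$-dimensional fibres over $Y$, so its dimension is $j+k$. As $\dim Z\leqslant k$, its fibre over some $z\in Z$ has dimension $j$. Let $Y_0$ be a connected component of the interior of this fibre in $Y$. Then $Y_0z$ is a $j$-dimensional coset piece contained in $Z$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, parts (1) and (2)]
In case (1) put $r=\dim G$ and $\beta_i=\beta(X_i)$. In case (2) put $r=1$ and $\beta_i=\beta_{\sol}(X_i)$. Call a definable set \emph{thin} if all the coset pieces it contains have dimension less than $r$.

The members of $\mathcal Z$ are thin. In case (1) this is because a coset piece of dimension $\dim G$ is open. In case (2) it is because a coset piece of positive dimension contains an integral curve of a nonzero left invariant vector field. Definable subsets and translates of thin sets are also thin.

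For an interval $I\subseteq\{1,\dots,n\}$, let $X_I$ be the ordered product of the $X_i$ with $i\in I$, and let $\beta_I=\sum_{i\in I}\beta_i$. By Theorem \ref{thm:BB}, together with Lemma \ref{lem:piece} in case (1), every coset piece $Y$ of dimension less than $r$ satisfies
\begin{equation}\label{eq:piece}
\PP(X_I\in Y)\leqslant e^{-a\beta_I}.
\end{equation}

We prove by induction on $k$ that for every definable family of thin sets of dimension at most $k$ there is $C$, depending only on the family, such that
\begin{equation}\label{eq:ind}
\PP(X_I\in Z)\leqslant C\exp(-4^{-k}a\beta_I)
\end{equation}
for all members $Z$ and all intervals $I$. The case $k=d^2$ is the desired statement.

If $k=0$, the members are finite sets of bounded size, and \eqref{eq:piece} applies to each point. Let $k\geqslant1$, and write $Z=Z_0\cup Z_1\cup Z_2$ as in Lemma \ref{lem:decomp}. The induction hypothesis deals with $Z_0$. The set $Z_1$ is a union of boundedly many coset pieces, each of which satisfies \eqref{eq:piece}. It remains to treat $Z_2$.

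Since $0\leqslant\beta_i\leqslant1$, we can cut $I$ into an initial interval $I'$ and a final interval $I''$ with $\beta_{I'},\beta_{I''}\geqslant\beta_I/2-1$. Put $U=X_{I'}$ and $V=X_{I''}$, and let $U'$ be an independent copy of $U$. Let $S=\Sym_k(Z_2)$ and $g=U'U^{-1}$. If both $UV$ and $U'V$ lie in $Z_2$, then one of the following holds:
\[
U'\in SU,\qquad\text{or}\qquad g\notin S\ \text{ and }\ V\in U^{-1}(Z_2\cap g^{-1}Z_2).
\]

As $Z$ and $u\in G$ vary, the sets $Su$ form a definable family. They have dimension less than $k$ by Lemma \ref{lem:decomp}, and they are thin by Lemma \ref{lem:inherit}. The sets $u^{-1}(Z_2\cap h^{-1}Z_2)$, with $u\in G$ and $h\notin S$, also form a definable family of thin sets of dimension less than $k$. We apply the induction hypothesis to the first event conditionally on $U$, and to the second conditionally on $(U,U')$. By \eqref{eq:CS},
\[
\PP(X_I\in Z_2)^2\leqslant 2C'\exp\bigl(-4^{-(k-1)}a(\beta_I/2-1)\bigr)\leqslant 2eC'\exp\bigl(-2\cdot4^{-k}a\beta_I\bigr),
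\]
where $C'$ depends only on the original family. Taking square roots proves \eqref{eq:ind}.
\end{proof}

We turn to part (3). From now on $G$ is semisimple over $\K$, and $\mathcal K$ is an admissible family. If $\check\mu$ is the image of $\mu$ under inversion and $g\in\supp\,\mu$, then $\Gamma_{\check\mu}=g\Gamma_\mu g^{-1}$. Also $\|g^{-1}\|\leqslant\|g\|^{d-1}$ on $G$. We may therefore enlarge $\mathcal K$ and assume it is closed under inversion.

An \emph{$n$-step product} is a product of $n$ independent elements with laws in $\mathcal K$. Its inverse is again an $n$-step product. We call an event \emph{negligible} if its probability is at most $Ce^{-cn}$, with $c,C>0$ independent of $n$ and of the choice of the laws in $\mathcal K$.

Put $N(g)=2\|g\|$. This function is submultiplicative and at least $2$, and every representation $\pi$ satisfies $\|\pi(g)^{\pm1}\|\leqslant N(g)^{O(1)}$. On a projective space $\mathrm P(E)$ we use the distance
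\[
\delta([x],[y])=\frac{\|x\wedge y\|}{\|x\|\,\|y\|}=\min_{t\in\K}\frac{\|x-ty\|}{\|x\|},
\]
which is comparable to the Riemannian one. A representation $\pi$ on $E$ has determinant $1$, so $g$ and $g^{-1}$ act on $\mathrm P(E)$ with Lipschitz constant at most $\|\pi(g)\|^{O(1)}$.

The next lemma goes back to Furstenberg \cite{Fu}. We include the short proof.

\begin{lem}\label{lem:nomeasure}
Let $(\pi,E)$ be a nontrivial irreducible representation and let $\mu$ be non-degenerate. There are no probability measures $m,m'$ on $\mathrm P(E)$ such that $gm=m'$ for $\mu$-almost every $g$.
\end{lem}

\begin{proof}
Suppose there are. By continuity the equality holds on $\supp\,\mu$, so $\Gamma_\mu$ preserves $m$. Let $k$ be the least dimension of a subspace of $E$ with positive mass. Distinct $k$-dimensional subspaces meet in null sets, so the largest mass of such a subspace is attained, and only finitely many subspaces attain it. Each of these is preserved by a subgroup of finite index in $\Gamma_\mu$, which is still Zariski dense. By irreducibility $k=\dim E$, so all proper subspaces are null.

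Since $\pi(\Gamma_\mu)$ is unbounded, there are $\gamma_j\in\Gamma_\mu$ such that $\pi(\gamma_j)/\|\pi(\gamma_j)\|$ converges to a nonzero singular operator $T$. The kernel of $T$ is null, so $m=\gamma_jm$ converges to $T_*m$. Thus $m$ is carried by the image of $T$, a contradiction.
\end{proof}

We will use the following result.

\begin{thm}[{Gorodetski--Kleptsyn--Monakov \cite[Theorem 2.8]{GKM}}]\label{thm:GKM}
Let $M$ be a closed Riemannian manifold, and let $\mathcal L$ be a weakly compact set of probability measures on $\mathrm{Diff}^1(M)$. Suppose that for some $\gamma>0$ the integrals of $\max(\mathrm{Lip}(g),\mathrm{Lip}(g^{-1}))^\gamma$ are bounded over $\mathcal L$. Suppose also that for no $\mu\in\mathcal L$ are there probability measures $m,m'$ on $M$ with $gm=m'$ for $\mu$-almost every $g$. Then there are $C,s>0$ and $\kappa<1$ such that
\[
(\mu_n*\dots*\mu_1*\nu)(B(y,\rho))\leqslant C\rho^{s}
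\]
for all $\mu_1,\dots,\mu_n\in\mathcal L$, all probability measures $\nu$ on $M$, all $y\in M$ and all $\rho>\kappa^n$.
\end{thm}

\begin{lem}\label{lem:basic}
Let $(\pi,E)$ be a nontrivial irreducible representation, and let $W$ be an $n$-step product. For suitable constants $b,\lambda>0$ the following events are negligible:
\begin{enumerate}
\item $N(W)>e^{bn}$;
\item $\delta(Wx,y)\leqslant e^{-n}$, uniformly in $x,y\in\mathrm P(E)$;
\item $\|\pi(W)\|\leqslant e^{\lambda n}$.
\end{enumerate}
\end{lem}

\begin{proof}
By independence, $\EE N(W)^\alpha\leqslant e^{O(n)}$, so (1) follows from Markov's inequality. By Lemma \ref{lem:nomeasure}, the image of $\mathcal K$ under $G\to\mathrm{Diff}^1(\mathrm P(E))$ satisfies the hypotheses of Theorem \ref{thm:GKM}. Taking for $\nu$ the point mass at $x$, and $\rho=2\max(e^{-n},\kappa^n)$, gives (2).

For (3) we use the classical $L^2$ argument; see \cite{Go} for its use in the non-stationary setting. Let $m_0$ be the normalised volume on $\mathrm P(E)$, and let $\varrho$ be the unitary representation of $G$ on $L^2(m_0)$ given by
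\[
\varrho(g)\varphi=\Bigl(\frac{d(gm_0)}{dm_0}\Bigr)^{1/2}\varphi\circ g^{-1}.
\]
We claim that $\theta=\sup_{\mu\in\mathcal K}\|\varrho(\mu)\|$ is less than $1$. Otherwise there are $\mu_j\in\mathcal K$ and unit vectors $\varphi_j,\psi_j$ such that $\int\|\varrho(g)\varphi_j-\psi_j\|^2d\mu_j(g)\to0$. Put $m_j=|\varphi_j|^2m_0$ and $m'_j=|\psi_j|^2m_0$ for $j\geqslant1$. Passing to a subsequence, we may assume $\mu_j\to\mu\in\mathcal K$, $m_j\to m$ and $m_j'\to m'$ weakly. For a continuous function $h$ on $\mathrm P(E)$,
\[
\Bigl|\int h\,d(gm_j)-\int h\,dm'_j\Bigr|\leqslant2\|h\|_\infty\|\varrho(g)\varphi_j-\psi_j\|.
\]
As functions of $g$, the left hand sides are uniformly bounded and converge uniformly on compact sets. The sequence $(\mu_j)$ is tight, so integrating and passing to the limit gives $\int h\,d(gm)=\int h\,dm'$ for $\mu$-almost every $g$. Letting $h$ run over a countable dense set contradicts Lemma \ref{lem:nomeasure}. This proves the claim.

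The Lipschitz bound gives $\langle\varrho(g)1,1\rangle\geqslant\|\pi(g)\|^{-t}$ for some constant $t>0$. Hence
\[
\EE\|\pi(W)\|^{-t}\leqslant\EE\langle\varrho(W)1,1\rangle\leqslant\theta^n,
\]
and the event in (3) has probability at most $(e^{t\lambda}\theta)^n$. It is negligible if $\lambda$ is small enough.
\end{proof}

We now pass from points to subspaces, in a representation that need not be irreducible.

\begin{prop}\label{prop:subspace}
Let $E$ be a representation of $G$, and let $v\in E$ be a nonzero vector whose orbit spans $E$. There is $B>0$ such that, for an $n$-step product $W$, the event
\[
\dist(Wv,F)\leqslant e^{-Bn}
\]
is negligible, uniformly over all proper subspaces $F\subset E$.
\end{prop}

\begin{proof}
We find a suitable constant $B_k$ for subspaces of dimension $k$, by induction on $k$. We may assume $\|v\|=1$ and $n\geqslant2$. No implied constant below depends on $F$ or on $B_k$. The case $k=0$ follows from $\|Wv\|\geqslant N(W)^{-O(1)}$ and Lemma \ref{lem:basic}(1).

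Let $1\leqslant k<\dim E$. Decompose $\bigwedge^kE=E_0\oplus E_1\oplus\dots\oplus E_q$, where $E_0$ is the space of fixed vectors and the other summands are nontrivial and irreducible. Let $\omega=\omega_0+\dots+\omega_q$ be a unit vector in $\bigwedge^kF$, so that $\dist(x,F)=\|\omega\wedge x\|$ for $x\in E$. Put
\[
\eta=\eta(F)=\max_{i\geqslant1}\|\omega_i\|,
\]
with $\eta=0$ if $q=0$.

We first deal with subspaces for which $\eta$ is very small. If $\eta(F)=0$, then $F$ is invariant, and so $v\notin F$. By compactness of the Grassmannian there is $\varepsilon>0$ such that $\eta(F)+\dist(v,F)\geqslant\varepsilon$ for all $F$ of dimension $k$. Since $\omega_0$ is fixed, $\|g^{-1}\omega-\omega\|\leqslant\eta N(g)^{O(1)}$ for all $g\in G$. Therefore
\[
\dist(gv,F)=\|\omega\wedge gv\|\geqslant N(g)^{-O(1)}\|g^{-1}\omega\wedge v\|\geqslant N(g)^{-O(1)}\bigl(\varepsilon-\eta N(g)^{O(1)}\bigr).
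\]
It follows that there is a constant $B'$ such that $\eta\leqslant e^{-B'n}$ and $N(W)\leqslant e^{bn}$ together imply $\dist(Wv,F)>e^{-B'n}$. By Lemma \ref{lem:basic}(1), any $B_k\geqslant B'$ works when $\eta\leqslant e^{-B'n}$.

Now suppose $\|\omega_i\|>e^{-B'n}$ for some $i\geqslant1$. Write $W=UV$, where $U$ has $\lfloor n/2\rfloor$ steps, and let $U'$ be an independent copy of $U$. By Lemma \ref{lem:basic}(1), and by Lemma \ref{lem:basic}(2) applied to $U^{-1}$ conditionally on $U'$, outside a negligible event we have
\begin{equation}\label{eq:good}
N(U),N(U')\leqslant e^{bn}\qquad\text{and}\qquad\delta\bigl([U^{-1}\omega_i],[U'^{-1}\omega_i]\bigr)>e^{-n}.
\end{equation}
Fix $U,U'$ satisfying \eqref{eq:good}, and put $F_1=U^{-1}F$ and $F_1'=U'^{-1}F$. The projection onto $E_i$ is equivariant and bounded. So for some constant $c_0>0$ and all $t\in\K$,
\[
\|U^{-1}\omega-tU'^{-1}\omega\|\geqslant c_0\|U^{-1}\omega_i-tU'^{-1}\omega_i\|\geqslant c_0e^{-n}\|U^{-1}\omega_i\|\geqslant e^{-O(n)}\|U^{-1}\omega\|.
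\]
Thus the Pl\"ucker images of $F_1$ and $F_1'$ are at distance at least $e^{-O(n)}$. This distance is at most $\sqrt k\,s$, where $s$ is the sine of the largest principal angle between the two subspaces. Hence $s\geqslant e^{-O(n)}$.

Choose a linear form $\ell$ of norm $1$ that vanishes on $F_1'$ and whose restriction to $F_1$ has norm at least $s$. Then $F_2=F_1\cap\ker\ell$ has dimension $k-1$. Suppose $x\in E$ is within distance $\rho$ of both $F_1$ and $F_1'$. Its orthogonal projection $x_1$ onto $F_1$ satisfies $|\ell(x_1)|\leqslant2\rho$, so
\[
\dist(x,F_2)\leqslant\rho+2\rho/s\leqslant3\rho/s.
\]
We apply this to $x=Vv$. If both $UVv$ and $U'Vv$ are within distance $e^{-B_kn}$ of $F$, we obtain
\[
\dist(Vv,F_2)\leqslant e^{O(n)}e^{-B_kn}\leqslant e^{-B_{k-1}n},
\]
provided $B_k$ is large enough. The subspace $F_2$ depends only on $F$, $U$ and $U'$, while $V$ is independent of $(U,U')$ and has $\lceil n/2\rceil$ steps. By the induction hypothesis the last event is negligible, uniformly in $U$ and $U'$. By \eqref{eq:CS}, so is the event $\dist(Wv,F)\leqslant e^{-B_kn}$.
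\end{proof}

\begin{cor}\label{cor:small}
For every $D$ there is $B>0$ such that, for an $n$-step product $W$, the event $|f(W)|\leqslant e^{-Bn}\|f\|$ is negligible, uniformly over nonzero $f\in\mathcal P_D$.
\end{cor}

\begin{proof}
The space $\mathcal P_D$ is stable under translations, so $G$ acts on $E=\mathcal P_D^*$ in such a way that $g\cdot\mathrm{ev}_h=\mathrm{ev}_{gh}$. The orbit of $v=\mathrm{ev}_1$ spans $E$. If $F$ is the annihilator of $f$, then $\dist(gv,F)=|f(g)|/\|f\|$. Now apply Proposition \ref{prop:subspace}.
\end{proof}

To replace $e^{-Bn}$ by $e^{\lambda n}$, we will apply the corollary only to short products at the two ends of $W_n$. The next lemma shows that the middle part makes the relevant polynomials large.

\begin{lem}\label{lem:large}
Let $D\geqslant1$. There are nontrivial irreducible representations $\pi_1,\dots,\pi_q$, a finite set $\Sigma\subset G$ and $c_1>0$ such that for all $f\in\mathcal P_D$ and $g\in G$
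\[
\max_{x,y\in\Sigma}|f(xgy)|\geqslant c_1\|f\|_0\min_j\|\pi_j(g)\|.
\]
\end{lem}

\begin{proof}
Let $\pi_1,\dots,\pi_q$ represent the isomorphism classes of nontrivial irreducible constituents of $\mathcal P_D$ under right translation. Let $A_j$ be the linear span of $\pi_j(G)$. By Wedderburn's theorem each $A_j$ is a simple algebra, and the elements $(1,\pi_1(g),\dots,\pi_q(g))$ span $\K\oplus A_1\oplus\dots\oplus A_q$. Choose a finite set $\Sigma\subset G$ whose image already spans this algebra.

By complete reducibility, every $f\in\mathcal P_D$ can be written as
\[
f(g)=t+\sum_j\ell_j(\pi_j(g)),
\]
with uniquely determined $t\in\K$ and $\ell_j\in A_j^*$. The quantities $\max_j\|\ell_j\|$ and $\|f\|_0$ are norms on $\mathcal P_D$ modulo the constants, so they are comparable. Every $u\in A_j$ is a linear combination of the images of the elements of $\Sigma$, with coefficients $O(\|u\|)$. Hence $\max_{x,y\in\Sigma}|f(xgy)|$ is at least a constant multiple of $\Phi_j(\ell_j,\pi_j(g))$ for each $j$, where
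\[
\Phi_j(\ell,w)=\max\{|\ell(uwu')|\mid u,u'\in A_j,\ \|u\|,\|u'\|\leqslant1\}.
\]
Since $A_j$ is simple, $\Phi_j(\ell,w)>0$ whenever $\ell\in A_j^*$ and $w\in A_j$ are nonzero. By homogeneity and compactness, $\Phi_j(\ell,w)$ is at least a constant multiple of $\|\ell\|\,\|w\|$. Taking $j$ for which $\|\ell_j\|$ is largest proves the lemma.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (3)]
Replacing $f$ by $(f-z)/\|f\|_0$, we may assume $z=0$ and $\|f\|_0=1$. We may also assume $n$ is large. Take $B$ from Corollary \ref{cor:small}, and $\pi_j,\Sigma,c_1$ from Lemma \ref{lem:large}. Choose $\lambda_0>0$ such that Lemma \ref{lem:basic}(3) holds with $\lambda=2\lambda_0$ for every $\pi_j$. Put
\[
m=\Bigl\lfloor n\min\Bigl(\frac14,\frac{\lambda_0}{4B}\Bigr)\Bigr\rfloor,
\]
and write $W_n=UTV$, where $U$ and $V$ have $m$ steps each. Since $m$ is proportional to $n$, events that are negligible for $m$-step products are negligible in terms of $n$ as well. Below, $c_2$ and $c_3$ are positive constants depending only on $\Sigma$, $c_1$ and the norm on $\mathcal P_D$.

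The product $T$ has at least $n/2$ steps. So outside a negligible event, $\|\pi_j(T)\|\geqslant e^{\lambda_0n}$ for all $j$. Condition on such a $T$. By Lemma \ref{lem:large} there are $x,y\in\Sigma$ with $|f(xTy)|\geqslant c_1e^{\lambda_0n}$. The function $g\mapsto f(gTy)$ belongs to $\mathcal P_D$, and its value at $x$ shows that its norm is at least $c_2e^{\lambda_0n}$. By Corollary \ref{cor:small}, outside a negligible event
\[
|f(UTy)|\geqslant c_2e^{\lambda_0n-Bm}.
\]
Condition also on such a $U$. The value at $y$ shows that $g\mapsto f(UTg)$ has norm at least $c_3e^{\lambda_0n-Bm}$. By Corollary \ref{cor:small} again, outside a negligible event
\[
|f(W_n)|=|f(UTV)|\geqslant c_3e^{\lambda_0n-2Bm}\geqslant c_3e^{\lambda_0n/2}.
\]
All the estimates are uniform in $f$, so the theorem holds with $\lambda=\lambda_0/4$.
\end{proof}

\section{An Example}\label{sec:example}

Here we show that discreteness cannot replace the moment assumption in part (3), and that it does not make the rate uniform.

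\begin{example}
Let $\Gamma\leqslant\SL_2(\R)$ be a Schottky group of rank two, and conjugate it so that its generators are $h=\mathrm{diag}(t^{-1},t)$, with $t>1$, and some $h'$. It is discrete and Zariski dense. Let $f(g)=g_{11}$. Then the set $\{|f|\leqslant1\}$ does not satisfy the analogue of Theorem \ref{thm:BB}(1), even for identically distributed steps in $\Gamma$.
\end{example}

More precisely, the following holds.

\begin{prop}
There are probability measures $\mu$ and $\mu_2,\mu_3,\dots$ on $\Gamma$, each with support generating $\Gamma$ and each with $\beta\geqslant1/6$, with the following properties.
\begin{enumerate}
\item For the $\mu$-random walk, $\PP(|f(W_n)|\leqslant1)\geqslant cn^{-2}$ for some $c>0$ and all $n$.
\item Each $\mu_j$ is supported on four points. For the $\mu_j$-random walk,
\[
\liminf_{n\to\infty}\frac1n\log\PP(|f(W_n)|\leqslant1)
\]
tends to $0$ as $j\to\infty$.
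\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu$ be the uniform measure on $\{1,h,h'\}$, and put
\[
\mu=\frac12\nu+\frac1{2\zeta(3)}\sum_{i\geqslant1}i^{-3}\delta_{h^i},\qquad\mu_j=\Bigl(1-\frac1j\Bigr)\nu+\frac1j\,\delta_{h^j}.
\]
No coset of a proper algebraic subgroup contains $\{1,h,h'\}$, so all these measures have $\beta\geqslant1/6$. There is also a single constant $M$ such that $\EE\log\|X_i\|\leqslant M$ for each of them. By Markov's inequality, a product of at most $n$ steps has norm at most $e^{2Mn}$ with probability at least $1/2$. Let $J=\lceil2M/\log t\rceil$. If $i\geqslant Jn$ and $\|g\|\leqslant e^{2Mn}$, then
\[
|f(h^ig)|=t^{-i}|g_{11}|\leqslant1.
\]

For the $\mu$-random walk, the first step equals $h^i$ for some $i\geqslant Jn$ with probability at least a constant times $n^{-2}$. The remaining steps are independent of it, which proves (1).

For the $\mu_j$-random walk with $j\geqslant J$, the first $\lceil Jn/j\rceil$ steps all equal $h^j$ with probability $j^{-\lceil Jn/j\rceil}$. Hence $\PP(|f(W_n)|\leqslant1)\geqslant\frac12j^{-\lceil Jn/j\rceil}$. The limit inferior in (2) therefore lies between $-J(\log j)/j$ and $0$.
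\end{proof}

\begin{rem}
The unboundedness required in the definition of non-degeneracy is also necessary. If $1\in\supp\,\mu$ and $\pi(\Gamma_\mu)$ is bounded for a nontrivial irreducible representation $\pi$, then the matrix coefficients of $\pi$ stay bounded along the $\mu$-random walk. Likewise, o-minimality in part (1) cannot be replaced by real analyticity when $G$ is not compact. The analytic hypersurface $\{g\in\SL_2(\R)\mid\sin(\pi g_{11})=0\}$ contains $\SL_2(\mathbb Z)$, and so it carries every random walk on that group.
\end{rem}

\end{document}
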